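\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}

\title{Pair Counting and Dyadic Approximation on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J83; Secondary 28A80, 11K60}
\keywords{Cantor measure, dyadic approximation, dilations modulo one, universal hashing}

\begin{document}

\begin{abstract}
Write $\mu$ for the Cantor measure and $\gamma=\log2/\log3$ for its
dimension. Bandi proved that the set of $x$ with $\|2^nx\|<n^{-\tau}$ for
infinitely many $n$ has $\mu$-measure zero if $\tau>2-\gamma$, and
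$\mu$-measure one if $\tau<(1-\gamma)/2$. We deduce both statements from one
elementary count of pairs, without Fourier analysis. The proof covers the
wider ranges
\[
        \tau>\frac1\gamma-\frac{1-\gamma}{2-\gamma}
        \qquad\text{and}\qquad
        \tau<\frac\gamma2,
\]
respectively, and it allows arbitrary moving targets.
\end{abstract}

\maketitle

\section{Introduction}

Choose digits $x_1,x_2,\ldots$ independently and uniformly from $\{0,2\}$.
The law of
\[
        x=\sum_{k=1}^{\infty}x_k3^{-k}
\]
is the Cantor measure $\mu$. Its support is the middle-third Cantor set $C$,
of dimension $\gamma=\log2/\log3$. Let $\|\cdot\|$ be the distance to $\ZZ$.
Throughout the paper $(y_n)$ is an arbitrary fixed sequence of real numbers,
and
\[
        W(\tau)=\{x\in C:\|2^nx-y_n\|<n^{-\tau}
        \text{ for infinitely many }n\}.
\]
In the homogeneous case $y_n=0$, this set records how well points of $C$ are
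approximated by dyadic rationals.

Rational approximation in $C$ was proposed as a subject by Mahler
\cite{Mahler}, and Levesley, Salp and Velani \cite{LSV} treated denominators
that are powers of $3$. For powers of $2$, Velani conjectured a zero-one law
(see \cite{ACY}) which contains the statement that, when $y_n=0$,
\[
        \mu(W(\tau))=
        \begin{cases}
        0,&\tau>1,\\
        1,&\tau\le1.
        \end{cases}
\]
Partial results were obtained by Allen--Chow--Yu \cite{ACY}, Baker
\cite{Baker}, Allen--Baker--Chow--Yu \cite{ABCY} and Dai--Li--Wang--Wu
\cite{DLWW}. Bandi \cite[Theorems 1 and 2]{Bandi} proved the statement for
$\tau>2-\gamma$ and for $0<\tau<(1-\gamma)/2$. Chow and Yu \cite{CY} have since
proved the whole conjecture.

Our aim is a short and elementary proof of Bandi's two theorems. The argument
happens to give better exponents than \cite{Bandi}, and we state the results
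in that form. We begin with the convergence side.

\begin{theorem}\label{thm:convergence}
If
\[
        \tau>\tau_0:=\frac1\gamma-\frac{1-\gamma}{2-\gamma},
\]
then $\mu(W(\tau))=0$.
\end{theorem}

This contains \cite[Theorem 1]{Bandi}, because
\[
        \tau_0=1.3153\ldots<1.3690\ldots=2-\gamma.
\]
On the divergence side we prove the following; the case $\tau\le0$ is trivial.

\begin{theorem}\label{thm:divergence}
If $0<\tau<\gamma/2$, then $\mu(W(\tau))=1$.
\end{theorem}

This contains \cite[Theorem 2]{Bandi}, because
\[
        \frac\gamma2=0.3154\ldots>0.1845\ldots=\frac{1-\gamma}2.
\]
For $y_n=0$ both theorems also follow from \cite{CY}, so our contribution in
that case is the proof, which does not reach the sharp threshold $\tau=1$. For
general $(y_n)$, the ranges obtained in \cite{DLWW} are $\tau>1.429\ldots$ and
$0<\tau<\gamma/12$, the latter with an asymptotic count of solutions.

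The earlier proofs start from the product formula for the Fourier transform
$\widehat\mu$. Bandi bounds linear and bilinear averages of $|\widehat\mu|$,
smooths the targets, and sums their Fourier coefficients against $3$-adic
weights. A transfer between two scales then gives convergence, and mean and
variance estimates give divergence. The proof of the full conjecture in
\cite{CY} uses, besides Fourier analysis, Stewart's theorem on digits in two
bases (which rests on linear forms in logarithms), a study of long digit
strings, overlap estimates and a zero-one law.

Our only input is Lemma~\ref{lem:main} below. Take any set $X$ of fractions
with denominator $3^K$, multiply it by a random power of $2$, and cut the
circle into $q=3^m$ equal arcs starting from a random point. Two distinct
points of $X$ land in the same arc with probability at most $1/q$. Hence the
proportions $p(I)$ of $X$ landing in the arcs $I$ satisfy
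\[
        \mathbb E\sum_I\Bigl(p(I)-\frac1q\Bigr)^2\le\frac1{\#X}.
\]
For convergence, $X$ consists of all choices of the first $K$ digits of $x$.
For divergence, it consists of those choices for which $x$ misses a whole
block of targets.

The ingredients have precedents. The distribution of powers of $2$ modulo
$3^K$ was exploited by Cassels \cite{Cassels} and Schmidt \cite{Schmidt}, and it
is also the arithmetic input of \cite{Bandi}. Varying the first $K$ digits
while the others stay fixed is an idea from Host's work on normal numbers
\cite{Host}. Alon and Peres \cite{AP} used a second moment to find well
distributed dilates of a finite set. The bound $1/q$ is universality in the
sense of Carter and Wegman \cite{CW}, and is a version, with a continuous
shift, of known results on multiply-add-shift hashing
\cite{Dietzfelbinger,Woelfel}. The step from this bound to the mean square is
the computation behind the leftover hash lemma \cite{ILL}. Finally, the gain
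from the digits beyond position $\gamma n$ in Lemma~\ref{lem:hit} goes back to
\cite{ACY,ABCY}. Everything we need from these sources is proved below.

\section{An averaged counting estimate}

We first recall why $2$ generates $(\ZZ/3^r\ZZ)^\times$ for every $r\ge1$.
Repeated cubing gives $4^{3^j}\equiv1+3^{j+1}\pmod{3^{j+2}}$, so $4$ has order
$3^{r-1}$ modulo $3^r$. The order of $2$ is even, since $2\equiv-1\pmod3$, and
therefore equals $2\cdot3^{r-1}$.

For $K\ge1$, put
\[
        \cN_K=\{n\in\ZZ:3^K\le n<3^{K+1}\},
        \qquad\text{so that }\#\cN_K=2\cdot3^K.
\]
A \emph{$q$-grid} is a partition of $\TT=\RR/\ZZ$ into the arcs
$[t+j/q,\,t+(j+1)/q)$, $0\le j<q$, for some $t\in\TT$. Two points of the same
arc are at distance less than $1/q$.

\begin{lemma}[Pair count]\label{lem:main}
Let $K,m\ge1$ be integers, let $q=3^m$, and let $X$ be a nonempty subset of
$3^{-K}\ZZ\cap[0,1)$. For an arc $I\subset\TT$, let $p_n(I)$ be the proportion
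of $a\in X$ with $2^na\in I$. Then there are $q$-grids $\cP_n$, $n\in\cN_K$,
such that
\begin{equation}\label{eq:main}
        \frac1{\#\cN_K}\sum_{n\in\cN_K}V_n\le\frac1{\#X},
        \qquad\text{where }
        V_n=\sum_{I\in\cP_n}\Bigl(p_n(I)-\frac1q\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose $n\in\cN_K$ and $t\in\TT$ uniformly and independently, and let $\cP$ be
the $q$-grid starting at $t$. We claim that, for distinct $a,a'\in X$, the
points $2^na$ and $2^na'$ share an arc of $\cP$ with probability at most $1/q$.

The law of $\cP$ is invariant under rotation, so this is the probability that
$d=2^n(a-a')$ shares an arc with $0$. Let $3^r$, with $1\le r\le K$, be the
reduced denominator of $a-a'$. Since $2$ generates $(\ZZ/3^r\ZZ)^\times$, whose
order divides $\#\cN_K$, the point $d\in\TT$ is uniformly distributed on the
reduced fractions with denominator $3^r$.

\smallskip\noindent
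\textbf{Case 1}: $r\le m$. Then $\|d\|\ge1/q$, and the probability is $0$.

\smallskip\noindent
\textbf{Case 2}: $r>m$. Adding $1/q$ changes each numerator by a multiple of
$3$, so it permutes these reduced fractions. Thus the $q$ points $d+j/q$,
$0\le j<q$, have the same law and are independent of $\cP$. Exactly one of them
shares an arc with $0$, so the probability is $1/q$. This proves the claim.

\smallskip
The sum $\sum_{I\in\cP}p_n(I)^2$ is the proportion of pairs $(a,a')\in X^2$ for
which $2^na$ and $2^na'$ share an arc. The pairs with $a=a'$ contribute
$1/\#X$, and the others contribute at most $1/q$ in expectation. As
$\sum_{I\in\cP}p_n(I)=1$, we get
\[
        \mathbb E\sum_{I\in\cP}\Bigl(p_n(I)-\frac1q\Bigr)^2
        =\mathbb E\sum_{I\in\cP}p_n(I)^2-\frac1q
        \le\frac1{\#X}.
\]
For each $n$, take for $\cP_n$ a grid at which the sum on the left is at most
its mean over $t$.
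\end{proof}

We shall apply the lemma to subsets of
\[
        D_K=\Bigl\{\sum_{k=1}^Kx_k3^{-k}:x_k\in\{0,2\}\Bigr\},
        \qquad \#D_K=2^K.
\]

\section{Convergence estimates}

For each $j\ge0$, the set $C$ is covered by $2^j$ intervals of length $3^{-j}$
and measure $2^{-j}$, separated by gaps of length at least $3^{-j}$. An
interval $J$ with $3^{-j-1}\le|J|<3^{-j}$ meets at most one of them. This gives
the familiar bound
\begin{equation}\label{eq:frostman}
        \mu(J)\le2|J|^\gamma
        \qquad\text{for every interval }J.
\end{equation}
The constants implied by $\ll$ below are absolute.

\begin{lemma}[Hitting a target]\label{lem:hit}
For all integers $K,m\ge1$ and all $0<\sigma\le3^{-m}$,
\[
        \sum_{n\in\cN_K}\mu\{x:\|2^nx-y_n\|<\sigma\}
        \ll3^K\sigma^\gamma\bigl((2/3)^m+2^{(m-K)/2}\bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:main} with $X=D_K$. Fix $n\in\cN_K$, and choose the
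integer $L$ so that $\lambda=2^n3^{-L}$ lies in $[1/3,1)$. Then $L>K$, since
$3^L>2^n>3^K$. Cutting the digits of a $\mu$-random point after positions $K$
and $L$ gives
\[
        x=a+b+3^{-L}z,
\]
where $a,b,z$ are independent, $a$ is uniform on $D_K$, and $z$ has law $\mu$.
Condition on $b$ and put $c=y_n-2^nb$. The event to be estimated becomes
\begin{equation}\label{eq:event}
        \|2^na+\lambda z-c\|<\sigma.
\end{equation}
For each $a$, this confines $z\in[0,1]$ to at most two intervals of length at
most $6\sigma$. By \eqref{eq:frostman}, their measure is $O(\sigma^\gamma)$.

Moreover, \eqref{eq:event} has no solution $z\in C$ unless $2^na$ lies in the
$\sigma$-neighbourhood of $c-\lambda C$ modulo $1$. This neighbourhood is
covered by $2^m$ intervals of length $3\cdot3^{-m}$, and hence by a family
$\cU$ of at most $4\cdot2^m$ arcs of $\cP_n$. By the Cauchy--Schwarz inequality,
the proportion of $a\in D_K$ for which a solution exists is at most
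\[
        \sum_{I\in\cU}p_n(I)
        \le\frac{\#\cU}{3^m}+\sqrt{\#\cU\cdot V_n}
        \ll(2/3)^m+2^{m/2}\sqrt{V_n}.
\]
Both bounds are uniform in $b$, so
\[
        \mu\{x:\|2^nx-y_n\|<\sigma\}
        \ll\sigma^\gamma\bigl((2/3)^m+2^{m/2}\sqrt{V_n}\bigr).
\]
By \eqref{eq:main} and the Cauchy--Schwarz inequality, the mean of $\sqrt{V_n}$
over $\cN_K$ is at most $2^{-K/2}$. Summing over $n$ completes the proof.
\end{proof}

\subsection{Proof of the convergence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Put $\alpha=\gamma/(2-\gamma)$, so that
\[
        \alpha(1-\gamma)=\frac{\gamma(1-\alpha)}2=1-\gamma\tau_0.
\]
Take $m=\lceil\alpha K\rceil$ and $\sigma=3^{-K\tau}$. As $2=3^\gamma$, both
$(2/3)^m$ and $2^{(m-K)/2}$ are $O(3^{-K(1-\gamma\tau_0)})$. Also
$\alpha<1<\tau$, so $n^{-\tau}\le\sigma\le3^{-K}\le3^{-m}$ for $n\in\cN_K$.
Lemma~\ref{lem:hit} now gives
\[
        \sum_{n\in\cN_K}\mu\{x:\|2^nx-y_n\|<n^{-\tau}\}
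        \ll3^{-K\gamma(\tau-\tau_0)}.
\]
This is summable over $K$, so $\mu(W(\tau))=0$ by the Borel--Cantelli lemma.
\end{proof}

\section{Divergence estimates}

\begin{lemma}[Missing every target]\label{lem:miss}
For all integers $K,m\ge1$, the set
\[
        \cE_{K,m}=\{x\in C:\|2^nx-y_n\|\ge3^{-m}
        \text{ for all }n\in\cN_K\}
\]
satisfies $\mu(\cE_{K,m})\le9^m2^{-K}$.
\end{lemma}

\begin{proof}
Write a $\mu$-random point as $x=a+w$, where $a$ is uniform on $D_K$ and
$w=\sum_{k>K}x_k3^{-k}$ is independent of $a$. It suffices to show that, for
each fixed $w$, the set
\[
        X=\{a\in D_K:a+w\in\cE_{K,m}\}
\]
has at most $9^m$ elements. Suppose that $X$ is nonempty and apply
Lemma~\ref{lem:main} to it. For each $n\in\cN_K$, the arc $I\in\cP_n$ containing
$y_n-2^nw$ has $p_n(I)=0$, by the definition of $\cE_{K,m}$. Hence
$V_n\ge9^{-m}$ for every $n\in\cN_K$, and \eqref{eq:main} gives $\#X\le9^m$.
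\end{proof}

\subsection{Proof of the divergence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:divergence}]
Take $m_K=\lceil\tau(K+1)\rceil$. By Lemma~\ref{lem:miss},
\[
        \mu(\cE_{K,m_K})\ll3^{-K(\gamma-2\tau)},
\]
which is summable over $K$. The Borel--Cantelli lemma shows that, for
$\mu$-almost every $x$ and all large $K$, some $n\in\cN_K$ satisfies
\[
        \|2^nx-y_n\|<3^{-m_K}\le n^{-\tau}.
\]
The blocks $\cN_K$ are disjoint, so $\mu(W(\tau))=1$.
\end{proof}

\begin{thebibliography}{DLWW26}

\bibitem[ABCY23]{ABCY}
D.~Allen, S.~Baker, S.~Chow and H.~Yu,
\emph{A note on dyadic approximation in Cantor's set},
Indag. Math. \textbf{34} (2023), 190--197.

\bibitem[ACY23]{ACY}
D.~Allen, S.~Chow and H.~Yu,
\emph{Dyadic approximation in the middle-third Cantor set},
Selecta Math. (N.S.) \textbf{29} (2023), Paper No.~11.

\bibitem[AP92]{AP}
N.~Alon and Y.~Peres,
\emph{Uniform dilations},
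Geom. Funct. Anal. \textbf{2} (1992), 1--28.

\bibitem[Bak22]{Baker}
S.~Baker,
\emph{Approximating elements of the middle third Cantor set with dyadic
rationals}, arXiv:2203.12477.

\bibitem[Ban26]{Bandi}
P.~Bandi,
\emph{Averaged Fourier estimates and dyadic approximation on the Cantor set},
arXiv:2606.27034.

\bibitem[CW79]{CW}
J.~L. Carter and M.~N. Wegman,
\emph{Universal classes of hash functions},
J. Comput. System Sci. \textbf{18} (1979), 143--154.

\bibitem[Cas59]{Cassels}
J.~W.~S. Cassels,
\emph{On a problem of Steinhaus about normal numbers},
Colloq. Math. \textbf{7} (1959), 95--101.

\bibitem[CY26]{CY}
S.~Chow and H.~Yu,
\emph{On a conjecture of Velani},
arXiv:2610.28839.

\bibitem[DLWW26]{DLWW}
X.-R. Dai, B.~Li, B.~Wang and Y.-F. Wu,
\emph{Metric results for dyadic approximation on the middle-third Cantor set},
arXiv:2606.25305.

\bibitem[Die96]{Dietzfelbinger}
M.~Dietzfelbinger,
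\emph{Universal hashing and $k$-wise independent random variables via integer
arithmetic without primes},
STACS 96, Lecture Notes in Comput. Sci. \textbf{1046}, Springer, 1996.

\bibitem[Hos95]{Host}
B.~Host,
\emph{Nombres normaux, entropie, translations},
Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem[ILL89]{ILL}
R.~Impagliazzo, L.~A. Levin and M.~Luby,
\emph{Pseudo-random generation from one-way functions},
Proc. 21st ACM Symposium on Theory of Computing, 1989, 12--24.

\bibitem[LSV07]{LSV}
J.~Levesley, C.~Salp and S.~Velani,
\emph{On a problem of K.~Mahler: Diophantine approximation and Cantor sets},
Math. Ann. \textbf{338} (2007), 97--118.

\bibitem[Mah84]{Mahler}
K.~Mahler,
\emph{Some suggestions for further research},
Bull. Austral. Math. Soc. \textbf{29} (1984), 101--108.

\bibitem[Sch60]{Schmidt}
W.~M. Schmidt,
\emph{On normal numbers},
Pacific J. Math. \textbf{10} (1960), 661--672.

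\bibitem[Woe99]{Woelfel}
P.~Woelfel,
\emph{Efficient strongly universal and optimally universal hashing},
MFCS 1999, Lecture Notes in Comput. Sci. \textbf{1672}, Springer, 1999.

\end{thebibliography}

\end{document}
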